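\documentclass[a4paper,aps,prd,10pt,nofootinbib,amsmath,amssymb]{revtex4-1}
\def\D{{\cal D}}\def\K{{\cal K}}\def\J{{\cal J}}\def\V{{\cal V}}\def\Or{{\cal O}}
\def\br#1{\langle #1\rangle}
\def\re{\mathrm{Re}\,}\def\im{\mathrm{Im}\,}

\begin{document}
\title{Black holes in galactic centers beyond the redshift law:\\ quasinormal modes and factorization of grey-body factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical and eikonal calculations indicate that a galactic halo mainly redshifts the radiation of the black hole at its center. We prove this law for electromagnetic and axial gravitational waves, find the leading correction to it, and show where it fails. No expansion in the compactness $M/a_0$ of the halo is made. Once the exact redshift is removed, the quasinormal frequencies differ from the Schwarzschild ones by an explicit term of order $MM_{BH}/a_0^2$, and a dilute halo creates no new modes away from the imaginary axis. Uniformly over all frequencies, the grey-body factor is the redshifted Schwarzschild one times a function of the halo alone. For wavelengths longer than the halo this function outweighs the redshift, so that the halo suppresses the transmission instead of enhancing it.
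\end{abstract}
\maketitle

\section{Introduction}

The influence of surrounding matter on the radiation of black holes has been discussed for a long time \cite{Leung,Barausse}. An exact metric for a black hole inside a Hernquist halo of mass $M$ and size $a_0$ was given by Cardoso et al.\ \cite{Cardoso}. Konoplya \cite{Konoplya} studied electromagnetic waves on it by WKB and time-domain methods. He found that the halo lowers the eikonal quasinormal frequencies by a fraction of about $M/a_0$ and raises the grey-body factors.

The leading effect is a gravitational redshift \cite{Cardoso,Spieksma}. This has been confirmed for other halos \cite{Pezzella,Chen} and fitted to second order in $M/a_0$ \cite{Feng}. The works closest to ours are the following. Destounis and Pezzella \cite{Rainbow} observed numerically that the exact lapse at the horizon accounts for most of the frequency shift, and noted that local matter terms start at order $MM_{BH}/a_0^2$. Terms of this order are known for the light ring \cite{Cardoso} and were found numerically for a halo with an inner edge \cite{Toshmatov}. For the grey-body factor, a residual proportional to $1/\omega$ was fitted in \cite{Cardoso}, and a residual in scalar scattering was seen in \cite{Hu}.

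To our knowledge, the error of the redshift law has not been controlled. A formal expansion cannot do this, because arbitrarily small changes of the potential at large distances may destroy the quasinormal spectrum \cite{Barausse,Cheung}. Grey-body factors are numerically more robust \cite{Rosato}, but an expansion near the black hole says nothing about waves as long as the halo.

Let $r_h=2M_{BH}$, $b=a_0+r_h$ and $\epsilon=Mr_h/b^2$, and let $z$ be the redshift factor of the horizon. For the metric of \cite{Cardoso} we will prove that
\begin{align}
r_h\omega_n&=z\left[r_h\omega_n^S+\epsilon\, c_n+\Or(\epsilon r_h/b)\right],\label{main1}\\
\Gamma_\ell(\omega)&=\Gamma^S_\ell(\omega/z)\,S_\ell(\omega b/z)\left[1+\Or\!\left(\epsilon\ln^3(b/r_h)\right)\right]\quad\text{for all }\omega>0.\label{main2}
\end{align}
The superscript $S$ marks Schwarzschild quantities. The constants $c_n$ do not depend on the halo, and the function $S_\ell$ is determined by the halo without the black hole. Both formulas hold at finite $\ell$ and finite compactness, and they extend to a class of density profiles.

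Sec.~II introduces these profiles. In Sec.~III we compare the wave equation with the Schwarzschild one. Secs.~IV and V contain the precise statements and proofs for quasinormal modes and grey-body factors.

\section{The geometry of a black hole in a galactic halo}

From now on $r_h=1$. For matter with zero radial pressure the metric is \cite{Cardoso}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{g}+r^2d\Omega_2^2,\qquad g=1-\frac{2m}{r},\qquad \frac{f'}{f}=\frac{2m}{r^2g}.
\end{equation}
We consider the mass functions
\begin{equation}
m(r)=\frac12+M\mu(x),\qquad x=\frac{r-1}{b},\qquad C=\frac Mb,\qquad \epsilon=\frac Cb .
\end{equation}
The profile $\mu=\mu_2x^2+\Or(x^3)$ is assumed to be holomorphic near $x=0$ and in the half-plane $\re x>0$, where it obeys
\begin{equation}\label{hyp}
|\mu/x|+|\mu'|\le {\rm const}\cdot h(|x|),\qquad h(x)\equiv x(1+x)^{-3/2}.
\end{equation}
For $x>0$ we require positive density, $\mu'>0$, and no further horizons, $2C\mu<x$. The solution of \cite{Cardoso} is exactly $\mu=x^2/(1+x)^2$, with $\mu_2=1$. The Navarro--Frenk--White profile $\ln(1+x)-x/(1+x)$ and the cored profile $x^3/(1+x)^3$ are also allowed.

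With $F=1-1/r$ the metric functions are $g=Fq$ and $f=z^2Fe^U$, where
\begin{equation}
q(x)=1-\frac{2C\mu}{x},\qquad U(x)=\int_0^x\left(\frac1q-1\right)\frac{dx}{x},\qquad z=e^{-U(\infty)/2}.
\end{equation}
We also put $N=\sqrt{qe^U}$. Wherever $q$ stays away from zero, Eq.~(\ref{hyp}) gives
\begin{equation}\label{UN}
\begin{array}{lll}
U=2C\mu_2x+\Or(Cx^2),\quad& N=1+\Or(Cx^2),& |x|\le1,\\[2pt]
U=U(\infty)+\Or(C|x|^{-1/2}),\quad& N=1/z+\Or(C|x|^{-1/2}),\quad& |x|\ge1 .
\end{array}
\end{equation}
Note that the term linear in $x$ cancels in $N$.

We will rotate the tortoise coordinate through an angle $\theta$. We call $\theta>0$ \emph{admissible} if $q$ is bounded away from zero in $\re x>0$ and
\begin{equation}
\theta+\beta<\frac\pi2,\qquad \beta=\sup_{\re x>0}|\arg N| .
\end{equation}
The angle $\theta=0$ is always admissible. Since $\beta=\Or(C)$, any given $\theta<\pi/2$ is admissible for a sufficiently dilute halo.

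For the Hernquist halo write $C=1-\cos\alpha$. Then $q=(x^2+2x\cos\alpha+1)/(1+x)^2$ and
\begin{equation}\label{z}
z=\exp\left(-\alpha\tan\frac\alpha2\right).
\end{equation}
If $C<1$, the function $\arg N$ is bounded and harmonic in $\re x>0$. From $N'/N=2Cx/[(1+x)^3q]$ one finds that its extrema on the imaginary axis lie at $x=\pm i\sigma$, with $\sigma=\sqrt{3-2C}$. Hence
\begin{equation}
2\beta=\pi-3\arctan\sigma+\tan\frac\alpha2\;{\rm artanh}\left(\sigma\tan\frac\alpha2\right).
\end{equation}
This gives $\beta\approx0.65\,C$ for small $C$, and only $\beta\approx0.47$ for $C=1/2$.

Below, $C$ varies in an interval $[0,C_1]$ throughout which $\theta$ is admissible, and $b\ge b_0$. The number $b_0$ and the constants implied by $\Or$ and $\lesssim$ may depend on $\ell$, $\mu$, $\theta$ and $C_1$. They never depend on $b$, $C$ or the frequency.

\section{Master wave equations}

Electromagnetic ($s=1$) and axial gravitational ($s=2$) waves with $\ell\ge s$ obey \cite{Cardoso,Konoplya,Pezzella}
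\begin{equation}\label{wave}
\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad V=\frac f{r^2}\left[L+(s-1)\left(m'-\frac{6m}r\right)\right],
\end{equation}
where $dr_*=dr/\sqrt{fg}$ and $L=\ell(\ell+1)$. For $s=2$ this presupposes the treatment of the fluid adopted in \cite{Cardoso,Rainbow}. We will also use $\lambda=L-2(s-1)$.

Put $u=r-1$, $y=zr_*$ and $\Omega=\omega/z$. Then $du/dy=FN$, and with a choice of the integration constant
\begin{equation}\label{y}
y=u+\ln u+D(u),\qquad D(u)=\int_0^u\left(1+\frac1{u'}\right)\left(\frac1{N(u'/b)}-1\right)du'.
\end{equation}
The wave equation becomes $\Psi_{yy}+(\Omega^2-\V)\Psi=0$, with
\begin{equation}\label{V}
\V=e^UV_S(u)+(s-1)\,Ce^U\frac F{r^2}\left(\mu'-\frac{6F\mu}x\right),\qquad V_S(u)=\frac{u}{(1+u)^3}\left[L-\frac{3(s-1)}{1+u}\right].
\end{equation}
In vacuum the potential is $V_S(v)$, where $v+\ln v=y$. Therefore everything that is not a redshift is contained in
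\begin{equation}
\delta(y)=\V(y)-V_S(v(y)).
\end{equation}

The same halo without the black hole has, in units of $b$, the tortoise coordinate $X$ and the potential $L/X^2+\Delta(X)$, where
\begin{equation}\label{Delta}
X=\int_0^x\frac{dx}N,\qquad \Delta(X)=\frac{e^U}{x^2}\left[L+(s-1)C\left(\mu'-\frac{6\mu}x\right)\right]-\frac L{X^2}.
\end{equation}
By (\ref{hyp}), (\ref{UN}) and Cauchy's estimate, both $X^2\Delta$ and $X\partial_X(X^2\Delta)$ are $\Or(Ch(X))$ for $X>0$.

\medskip\noindent\textbf{Lemma.} \emph{Let $\theta$ be admissible, $y=-1+\tau e^{i\theta}$ with real $\tau$, and $\br\tau=1+|\tau|$. The function $\delta$ continues analytically from the real axis to this line, where}
\begin{gather}
|\delta|\lesssim C\,h(\br\tau/b)\,\br\tau^{-2}\quad(\tau\ge0),\qquad |\delta|\lesssim\epsilon\, e^{\tau\cos\theta}\quad(\tau\le0),\label{La}\\
\delta=2\epsilon\lambda\mu_2\frac{v^2}{(1+v)^3}+\Or(\epsilon/b)\quad\text{\emph{uniformly in} }\tau.\label{Lb}
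\end{gather}
\emph{For $\theta=0$ one has in addition}
\begin{equation}\label{Lc}
\int_0^\infty\left|\delta-b^{-2}\Delta(\br\tau/b)\right|\br\tau\,d\tau\lesssim\epsilon\ln^2b .
\end{equation}

\noindent\emph{Proof.} For $\tau\le0$, $v$ is the principal Lambert function of $e^y$, with $|e^y|\le 1/e$, and $|v|\lesssim e^{\tau\cos\theta}$. For $\tau>0$ it is the Wright omega function, which is analytic in $\re y>-1$ and equals $y+\Or(\ln|y|)$ at large $|y|$ \cite{Wright}. The line avoids the branch points, so $1+v$ is bounded away from zero.

Fix a large $\tau_0$. For $\tau\le\tau_0$ put $u=ve^\zeta$. Eq.~(\ref{y}) becomes $v(e^\zeta-1)+\zeta+D(ve^\zeta)=0$. Since $D(u)=\Or(Cu^2/b^2)$ for bounded $u$, the implicit function theorem gives $\zeta=\Or(Cv^2/b^2)$.

For $\tau\ge\tau_0$ we continue $u$ by the equation $du/d\tau=e^{i\theta}FN$. We take $\tau_0$ so large that $\theta+\beta+|\arg F|$ stays below $\pi/2$ in the half-plane $\re u\ge\re u(\tau_0)$. Then $\re u$ grows at a rate bounded from below. Thus $u$ remains in that half-plane, and $\re u$ and $|u|$ are comparable to $\tau$. The same holds for $v$. The argument applies to every angle between $0$ and $\theta$, which provides the analytic continuation.

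In this half-plane the derivative of $u+\ln u$ is close to one, so $|v-u|\lesssim|D(u)|$. Inserting (\ref{UN}) into $D$ and using $v=u+D(u)-\ln(v/u)$, we get
\begin{equation}\label{vu}
v/u=1+\Or(Cx^2)\quad(|x|\le1),\qquad v/u=z+\Or(C|x|^{-1/2})\quad(|x|\ge1).
\end{equation}
For $|x|\le1$, Eqs.~(\ref{UN}), (\ref{V}) and (\ref{vu}) yield
\[
\delta=\frac{F}{r^2}\left\{2C\mu_2x\left[L+(s-1)\left(1-\frac3r-3F\right)\right]+\Or(Cx^2)\right\},
\]
and the square bracket equals $\lambda$. For $\tau\ge0$ we may also write $V_S(u)=u^{-2}B(1/u)$, with $B$ rational and $B(0)=L$, so that
\begin{equation}\label{far}
v^2\delta=\left(e^U\frac{v^2}{u^2}-1\right)B(1/u)+B(1/u)-B(1/v)+(s-1)Ce^U\frac{v^2}{u^2}F^3\left(\mu'-\frac{6F\mu}x\right).
\end{equation}
For $|x|\ge1$ this is $\Or(C|x|^{-1/2})$, because $e^{U(\infty)}z^2=1$. These two estimates prove (\ref{La}). They also prove (\ref{Lb}), since for $|x|\ge1$ both $\delta$ and $\epsilon/v$ are $\Or(\epsilon/b)$.

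Now let $\theta=0$ and $\tau\ge0$. The relation $v=u+D-\ln(v/u)$ gives $v=bX+\Or(C\min\{x^2,\ln(2+x)\})$. Then (\ref{far}) reads
\[
v^2\delta=X^2\Delta(X)+\Or\!\left(Ch(x)\,(\br\tau^{-1}+b^{-1})\right).
\]
Both $v$ and $bX$ equal $\br\tau+\Or(\ln(1+\br\tau))$. By the bounds stated after (\ref{Delta}), the integrand of (\ref{Lc}) is at most a constant times $Ch(\br\tau/b)\,[\br\tau^{-2}\ln(1+\br\tau)+(b\br\tau)^{-1}]$. Its integral is $\Or(\epsilon\ln^2b)$. \hfill$\square$

\section{Quasinormal modes}

Let $\Psi_{in}$ be the solution that is purely ingoing at the horizon. The quasinormal frequencies are the zeros of the amplitude of its incoming part at infinity, continued analytically from $\im\omega>0$. By symmetry it is enough to take $\re\omega>0$. We will combine complex scaling \cite{AC,Bachelot} with the Volterra series for the Jost function \cite{Newton}. The estimates must be uniform down to zero frequency.

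The potential is analytic and has integrable decay between the real axis and the line of the Lemma. The continuation to $\arg\Omega>-\theta$ is therefore obtained by solving the equation on that line:
\begin{equation}
\Psi_{\tau\tau}+\left(\kappa^2-V_{ref}-p_0-p_1\right)\Psi=0,\qquad\kappa=\Omega e^{i\theta},\qquad \im\kappa\ge0 .
\end{equation}
Here $V_{ref}=L/\br\tau^2$ for $\tau>0$ and $V_{ref}=0$ for $\tau<0$. The black hole contributes $p_0=e^{2i\theta}V_S(v)-V_{ref}$, which is $\Or(\br\tau^{-3}\ln(1+\br\tau))$ and decays exponentially as $\tau\to-\infty$. The halo contributes $p_1=e^{2i\theta}\delta$. Define
\[
d(\tau)=\frac{\br\tau}{1+|\kappa|\br\tau},\qquad E(\tau)=e^{\tau\,\im\kappa}\left[\frac{d(\max\{\tau,0\})}{d(0)}\right]^{\ell+1},\qquad w=\frac{E^2}d,\qquad\|p\|=\int|p|\,d(\tau)\,d\tau .
\]
The function $w$ is nondecreasing. By (\ref{La}),
\begin{equation}\label{norms}
\|p_0\|\lesssim\frac1{1+|\kappa|},\qquad\|p_1\|\lesssim C\,\frac{\ln(2+k)}{1+k},\qquad k=|\Omega|b .
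\end{equation}

Let $\phi$ and $\chi$ be the ingoing and outgoing solutions for $V_{ref}$ alone, normalized by $\phi=e^{-i\kappa\tau}$ for $\tau\le0$ and $\phi'\chi-\phi\chi'=1$. For $\tau\ge0$ they are combinations of the regular and outgoing Riccati--Bessel functions, which satisfy \cite{Newton}
\[
|\hat J(\xi)|\lesssim e^{\im\xi}\left(1+|\xi|^{-1}\right)^{-\ell-1},\qquad|\hat H(\xi)|\lesssim e^{-\im\xi}\left(1+|\xi|^{-1}\right)^{\ell}.
\]
Their derivatives obey the same bounds with one more factor $1+|\xi|^{-1}$. Matching at $\tau=0$ gives $\chi=-\hat H(\kappa\br\tau)/W$ for $\tau\ge0$, with $W=\kappa[\hat H'(\kappa)+i\hat H(\kappa)]$. Since $V_{ref}\ge0$, $W$ has no zeros in $\im\kappa\ge0$. Its limits at small and large $\kappa$ then show that $|W|$ is comparable to $e^{-\im\kappa}|\kappa|(1+|\kappa|^{-1})^{\ell+1}$. Continuing both solutions across $\tau=0$, we find
\begin{equation}\label{bounds}
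|\phi|\lesssim E,\qquad|\chi|\lesssim d/E
\end{equation}
on the whole line. For $\tau\ge0$ the same matching gives
\begin{equation}\label{split}
\phi=\phi_{reg}+{\rm const}\cdot\chi,\qquad\phi_{reg}\propto\hat J(\kappa\br\tau),\qquad|\phi-\phi_{reg}|\lesssim[d(0)/d]^\ell\le E/d .
\end{equation}

When a term $p$ is added to $V_{ref}$, the ingoing solution satisfies
\[
\Psi_{in}(\tau)=\phi(\tau)+\int_{-\infty}^\tau\K(\tau,\tau')\,p(\tau')\Psi_{in}(\tau')\,d\tau',\qquad\K(\tau,\tau')=\phi(\tau)\chi(\tau')-\phi(\tau')\chi(\tau).
\]
Its incoming amplitude is multiplied by $\D(p)=1+\int\chi\,p\,\Psi_{in}\,d\tau$, that is, by
\begin{equation}\label{series}
\D(p)=1+\sum_{j\ge1}\;\int\limits_{\tau_1<\dots<\tau_j}\chi(\tau_j)\,\K(\tau_j,\tau_{j-1})\cdots\K(\tau_2,\tau_1)\,\phi(\tau_1)\prod_{i=1}^jp(\tau_i)\,d\tau_i .
\end{equation}
Because $w$ is nondecreasing, $|\K(\tau,\tau')|\lesssim E(\tau)d(\tau')/E(\tau')$ for $\tau'<\tau$. The factors $E$ cancel along the chain, and the $j$-th term is at most $(K\|p\|)^j/j!$, with $K$ independent of $\kappa$. Hence, for potentials of bounded norm,
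\begin{equation}\label{Lip}
|\D(p+\tilde p)-\D(p)|\lesssim\|\tilde p\| .
\end{equation}
For our potentials $\D$ is analytic in $\im\kappa>0$. By dominated convergence it is continuous in $\im\kappa\ge0$, including $\kappa=0$, where the integral equation gives
\begin{equation}\label{static}
\D(p)|_{\kappa=0}=\lim_{\tau\to\infty}\Psi_{in}/\phi .
\end{equation}
The static Schwarzschild solution is expressed through a Jacobi polynomial:
\begin{equation}\label{Psi0}
\Psi_0=r^{s+1}P(r),\qquad P(r)=P^{(0,2s)}_{\ell-s}(2r-1).
\end{equation}
It grows as $r^{\ell+1}$, so that $\D(p_0)\ne0$ at $\kappa=0$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\theta>0$ be admissible, and let no Schwarzschild frequency lie on the ray $\arg\Omega=-\theta$. The sector $-\theta\le\arg\Omega\le0$ contains finitely many Schwarzschild frequencies $\Omega_n$. There are constants $b_0$, $k_0$ and $C_0>0$ such that the following holds for $b\ge b_0$.}

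\emph{(i) The quasinormal frequencies in this sector with $|\omega|\ge zk_0/b$ correspond one-to-one, counting multiplicity, to the $\Omega_n$. If $C\le C_0$, the sector contains no other quasinormal frequency.}

\emph{(ii) If $\Omega_n$ is simple and $\Psi_n$ is its Schwarzschild wave function, then}
\begin{equation}\label{qnm}
\omega_n=z\left[\Omega_n+\epsilon\mu_2c_n+\Or(\epsilon/b)\right],\qquad c_n=\frac\lambda{\Omega_n}\,\frac{\int\Psi_n^2\,v^2(1+v)^{-3}\,dy}{\int\Psi_n^2\,dy},
\end{equation}
\emph{where the integrals are taken along the rotated line and converge.}

\medskip\noindent\emph{Proof.} In the closed sector $\D(p_0)$ is continuous and tends to one at infinity. It does not vanish at the origin, on the real axis (by conservation of flux), or on the ray $\arg\Omega=-\theta$. So it has finitely many zeros, and $|\D(p_0)|\ge\gamma>0$ outside small discs around them. By (\ref{norms}) and (\ref{Lip}), $|\D(p_0+p_1)-\D(p_0)|<\gamma$ if $k\ge k_0$, and for all $k$ if $C\le C_0$. For large $b$ the discs lie in the region $k\ge k_0$. Rouch\'e's theorem now proves (i).

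For (ii), $\kappa_n^2=e^{2i\theta}\Omega_n^2$ is an isolated, algebraically simple eigenvalue of the complex symmetric operator $-\partial_\tau^2+e^{2i\theta}V_S$ on $L^2(\mathbb R)$. This operator does not depend on the halo. By (\ref{Lb}), $p_1$ is a bounded perturbation of norm $\Or(\epsilon)$. The eigenvalue therefore moves by $\int p_1\Psi_n^2\,d\tau/\int\Psi_n^2\,d\tau+\Or(\epsilon^2)$ \cite{Kato}. Inserting (\ref{Lb}) and using $\epsilon^2=C\epsilon/b$, we obtain (\ref{qnm}). \hfill$\square$

\medskip
Thus all powers of the compactness that survive as $b\to\infty$ are collected in $z$. The first term that changes ratios of frequencies measures the density $\rho$ at the light ring, since $\epsilon\mu_2=9\pi r_h^2\,\rho(3M_{BH})$ to this order.

The ratio of integrals in (\ref{qnm}) has the usual first-order form \cite{Leung}. In the parametrized framework of \cite{Param}, a small term $\alpha_jF/r^j$ in the potential shifts the frequency by $\alpha_je_j$. Hence
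\begin{equation}
c_n=2\lambda\,(e_1-e_2).
\end{equation}
For the fundamental axial mode with $\ell=2$, Table~I of \cite{Param} lists $e_1=0.15985+0.018208i$ and $e_2=0.096632-0.0024155i$. This gives $c_0=0.5057+0.1650i$.

In the eikonal regime, (\ref{Lb}) multiplies the Schwarzschild potential by $1+2\epsilon\mu_2v$. The height of the peak is multiplied by $1+\epsilon\mu_2$ and the Lyapunov exponent by $1-\epsilon\mu_2$. The first-order WKB formula then gives the approximation
\begin{equation}\label{eik}
c_n\approx\frac{\ell+\frac12+i(2n+1)}{3\sqrt3},
\end{equation}
which reproduces the light-ring expansions of \cite{Cardoso}. Table~\ref{tab} compares (\ref{qnm}) with published frequencies. In both examples the new term reduces the discrepancy by more than an order of magnitude.

\begin{table}
\begin{tabular}{l@{\hspace{0.6cm}}c@{\hspace{0.6cm}}c}
\hline
 & axial, $M=10M_{BH}$, $a_0=10M$ & electromagnetic, $M=200M_{BH}$, $a_0=2M$\\
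\hline
$(1-M/a_0)\,\Omega_0$ & $0.67261-0.16013i$ & $0.45760-0.09500i$\\
$z\,\Omega_0$ & $0.67530-0.16077i$ & $0.50180-0.10418i$\\
$z\,(\Omega_0+\epsilon c_0)$ & $0.67617-0.16049i$ & $0.50245-0.10392i$\\
published value & $0.67617-0.16050i$ \cite{Rainbow} & $0.50246-0.10392i$ \cite{Konoplya}\\
\hline
\end{tabular}
\caption{The fundamental $\ell=2$ frequency $r_h\omega$ for the Hernquist halo. The first three rows are evaluations of the closed formulas, with $z=0.903595$ and $z=0.548296$ from (\ref{z}). In the electromagnetic column $c_0$ is approximated by (\ref{eik}).}\label{tab}
\end{table}

\section{Grey-body factors}

The grey-body factor $\Gamma_\ell$ is the fraction of the incident flux that crosses the horizon. It is the inverse squared modulus of the incoming amplitude of $\Psi_{in}$. Taking $\theta=0$, we have the exact relation
\begin{equation}\label{ratio}
\frac{\Gamma_\ell(\omega)}{\Gamma_\ell^S(\omega/z)}=\left|\frac{\D(p_0)}{\D(p_0+p_1)}\right|^2 .
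\end{equation}
Let $\J(k)$ be the Jost function \cite{Newton} of the halo without the black hole,
\begin{equation}\label{halo}
\psi''+\left[k^2-L/X^2-\Delta(X)\right]\psi=0,\qquad X>0 .
\end{equation}
It is given by the series (\ref{series}) on the half-line, with $p=\Delta$ and with the regular free solution in place of $\phi$. The same bounds apply, with $d=X/(1+kX)$. We put
\begin{equation}
S_\ell(k)=|\J(k)|^{-2}.
\end{equation}
This is the analogue of the Sommerfeld and final-state factors of quantum scattering theory \cite{Sommerfeld}.

\medskip\noindent\textbf{Theorem 2.} \emph{For any compactness that does not produce further horizons, and uniformly in $0<\omega<\infty$,}
\begin{equation}\label{fact}
\Gamma_\ell(\omega)=\Gamma_\ell^S(\omega/z)\,S_\ell(\omega b/z)\left[1+\Or(\epsilon\ln^3b)\right].
\end{equation}

\noindent\emph{Proof.} We first compare $\D(p_0+p_1)$ with $\D(p_0)\D(p_1)$. By (\ref{series}), both are sums of integrals over ordered sets of points, each labelled 0 or 1. In both, an integrand with $j$ points is bounded by $K^j\prod|p|\,d$. Sets with only one kind of label contribute equally.

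In any other set, let $\tau$ be the rightmost point labelled 0 and $\tau'$ the leftmost point labelled 1. If $\tau<\tau'$, the two integrands differ only in that the first contains $\K(\tau',\tau)$ where the second contains $\phi(\tau')\chi(\tau)$. The difference of these factors is $-\phi(\tau)\chi(\tau')$, which improves the bound by $w(\tau)/w(\tau')$. If $\tau>\tau'$, we bound the two integrands separately. Summation over the other points gives a bounded factor, so that
\[
|\D(p_0+p_1)-\D(p_0)\D(p_1)|\lesssim\iint|p_0(\tau)|\,|p_1(\tau')|\,d(\tau)\,d(\tau')\min\left\{1,\frac{w(\tau)}{w(\tau')}\right\}d\tau\,d\tau' .
\]
The region $\tau'<0$ contributes $\Or(\epsilon)$. For $\tau'\ge0$ and $\tau<\tau'$ one has $w(\tau)/w(\tau')\le d(\tau)/d(\tau')$. For $\tau'\ge0$ the weight multiplying $|p_0||p_1|$ is therefore at most $\br\tau\min\{\br\tau,\br{\tau'}\}$. The integral over $\tau$ is $\Or(\ln^2(1+\br{\tau'}))$. By (\ref{La}), the remaining integral is $\Or(\epsilon\ln^3b)$.

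Next we turn $\D(p_1)$ into $\J(\Omega b)$ in four steps.
\begin{enumerate}
\item Remove $p_1$ for $\tau<0$. By (\ref{La}) and (\ref{Lip}), the error is $\Or(\epsilon)$.
\item Replace $p_1$ by $b^{-2}\Delta(\br\tau/b)$. By (\ref{Lc}), the error is $\Or(\epsilon\ln^2b)$.
\item Replace $\phi$ by $\phi_{reg}$. This leaves $\K$ unchanged, so by (\ref{split}) the error is at most a constant times $\int_0^\infty b^{-2}|\Delta(\br\tau/b)|\,d\tau=\Or(\epsilon\ln b)$.
\item With $X=\br\tau/b$, the series is now that of $\J$ with $\Delta$ set to zero for $X<1/b$. Restoring this interval costs at most a constant times $\int_0^{1/b}X|\Delta|\,dX=\Or(\epsilon)$.
\end{enumerate}
Thus $\D(p_0+p_1)=\D(p_0)\J(\Omega b)+\Or(\epsilon\ln^3b)$.

It remains to see that the product is bounded away from zero. Both factors are continuous in the frequency and in $C$, and they tend to one at high frequency. At positive frequency they do not vanish, by conservation of flux. At zero frequency $\D(p_0)\ne0$ by (\ref{Psi0}). Finally, the potential in (\ref{halo}) is positive, because $\mu'>0$ and $6C\mu/x<3$. The regular static solution is then increasing and cannot be the decaying one, so $\J(0)\ne0$. Eq.~(\ref{ratio}) now gives (\ref{fact}). \hfill$\square$

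\medskip
The first term of the series for $\J$ is $\frac{i\pi}2\int X\Delta\,J_\nu(kX)H^{(1)}_\nu(kX)\,dX$, with $\nu=\ell+\frac12$. Hence
\begin{equation}\label{Born}
\ln S_\ell(k)=\pi\int_0^\infty X\Delta(X)\,J_\nu(kX)Y_\nu(kX)\,dX+\Or\!\left(\frac{C^2\ln^2(2+k)}{(1+k)^2}\right).
\end{equation}
For a dilute halo, the expansion of (\ref{Delta}) is
\begin{equation}\label{Delta1}
\Delta=\frac{4LC}{X^3}\int_0^X\frac{\mu\,dx}x+\frac{(s-1)C}{X^2}\left(\mu'(X)-\frac{6\mu(X)}X\right)+\Or\!\left(\frac{C^2h(X)}{X^2}\right).
\end{equation}
In the Hernquist case the integral in (\ref{Delta1}) is $\ln(1+X)-X/(1+X)$. These two formulas give $S_\ell$ at all frequencies by a single quadrature.

\emph{Waves shorter than the halo.} For any $C$, the function $X\Delta$ has bounded variation and tends to $2\lambda\mu_2C$ as $X\to0$. Since $\int_0^\infty J_\nu Y_\nu\,d\xi=-1/2$, integration by parts in (\ref{Born}) gives
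\begin{equation}\label{Coulomb}
S_\ell-1\sim-\frac{\pi\lambda\mu_2C}k=-\frac{\pi\lambda\mu_2\,zM}{b^2\,\omega},\qquad k\to\infty\quad(\mu_2\neq0).
\end{equation}
The cusp of the halo thus acts as a weak repulsive Coulomb field. This term exceeds the error in (\ref{fact}) for $1/b\ll\omega\ll\ln^{-3}b$.

For $s=\ell=2$ and a dilute Hernquist halo, the magnitude of (\ref{Coulomb}) is
\[
1.26\times10^{-9}\;\frac{10^4M_{BH}}M\;\frac{0.01}{M_{BH}\omega}\left(\frac{10^4M}{a_0}\right)^2 .
\]
The numerical fit in Eq.~(23) of \cite{Cardoso}, made at somewhat higher frequencies, has the same form with the coefficient $10^{-9}$, except that the first mass ratio is inverted there.

\emph{Waves longer than the halo.} As $k\to0$, $J_\nu Y_\nu\to-1/(\pi\nu)$. Let $I=\int_0^\infty\mu\,dx/x^2$, so that $z=1-CI+\Or(C^2)$. For the Hernquist halo $I=1$. Integrating (\ref{Delta1}) by parts, we find
\begin{equation}
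S_\ell(0)=1-\frac{8L-10(s-1)}{2\ell+1}\,CI+\Or(C^2).
\end{equation}
So at these frequencies the redshift law fails already at first order in the compactness. Since $\Gamma^S_\ell\propto\omega^{2\ell+2}$ as $\omega\to0$, Theorem~2 gives
\begin{equation}\label{low}
\lim_{\omega\to0}\frac{\Gamma_\ell(\omega)}{\Gamma^S_\ell(\omega)}=1-\frac{2(\ell+s)(2\ell+1-2s)}{2\ell+1}\,CI+\Or(C^2+\epsilon\ln^3b).
\end{equation}
The redshift alone would give $1+(2\ell+2)CI$. For the electromagnetic dipole in the Hernquist halo, the relative change of the grey-body factor is therefore $+4M/a_0$ for $1/a_0\ll\omega\ll1/r_h$, but $-4M/(3a_0)$ for $\omega\ll1/a_0$. The enhancement found in \cite{Konoplya} is reversed at low frequencies. This sign is not an artifact of the expansion.

\medskip\noindent\textbf{Theorem 3.} \emph{For every halo of Sec.~II with $M>0$, whatever its size and compactness, and for every $\ell\ge s$, the ratio $\Gamma_\ell(\omega)/\Gamma^S_\ell(\omega)$ tends to a limit smaller than one as $\omega\to0$.}

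\medskip\noindent\emph{Proof.} On the real axis, the decay of $\delta$ at both ends and the limit $v/u\to z$ do not require $b$ to be large. So (\ref{static}) and (\ref{ratio}) apply. Write the static solution regular at the horizon as $\eta(r)\Psi_0(r)$, with $\eta(1)=1$. Then (\ref{static}) gives $\D(p_0+p_1)/\D(p_0)=\eta(\infty)z^{-\ell-1}$ at $\kappa=0$. Together with $\Gamma_\ell^S\propto\omega^{2\ell+2}$, this shows that the limit in question is $\eta(\infty)^{-2}$.

Substituting $\eta\Psi_0$ into (\ref{wave}) at $\omega=0$ and using the Schwarzschild equation for $\Psi_0$, we obtain
\begin{equation}
\left(\sqrt{fg}\,\Psi_0^2\,\eta'\right)'=\sqrt{\frac fg}\,\frac{\Psi_0}r\left\{2M\mu\left[\Psi_0''-\frac{\Psi_0'}r-\frac{3(s-1)\Psi_0}{r^2}\right]+m'\left[\Psi_0'+\frac{(s-1)\Psi_0}r\right]\right\}\eta .
\end{equation}
For $s=1,2$ the first square bracket equals $r^{s+1}P''+(2s+1)r^sP'$. All zeros of $P$ lie in $0<r<1$, so that $P>0$, $P'\ge0$ and $P''\ge0$ for $r\ge1$. The expression in braces is therefore positive outside the horizon. The quantity $\sqrt{fg}\,\Psi_0^2\eta'$ vanishes at the horizon and grows as long as $\eta>0$. Hence $\eta$ is strictly increasing, and $\eta(\infty)>1$. \hfill$\square$

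\medskip
These results carry over to Hawking radiation. The temperature of the horizon is $T_H=z/(4\pi r_h)$, in agreement with \cite{Konoplya}, so the Planck factor depends on the halo only through $\omega/z$. The number of quanta emitted in a given multipole per unit time and frequency is thus the Schwarzschild one at $\omega/z$ times $S_\ell(\omega b/z)$, with the relative error of (\ref{fact}).

\section{Conclusions}

We have separated the influence of a galactic halo on electromagnetic and axial gravitational waves into three parts. The first is the redshift $z$, which is exact in the compactness. The second is a local effect of order $MM_{BH}/a_0^2$, which gives the first change in the ratios of quasinormal frequencies. The third is the factor $S_\ell$, which is produced by the halo as a whole and makes the transmission of the longest waves smaller than in vacuum. For dilute analytic halos there is no spectral instability in any fixed sector away from the imaginary axis.

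The estimates are for fixed $\ell$, and we have not evaluated the constants in them. They do not cover a neighborhood of the negative imaginary axis, which governs very high overtones and late-time tails. Halos with sharp edges and polar perturbations, which couple to the fluid, are also outside the present analysis.

\begin{thebibliography}{99}
\bibitem{Leung} P.~T.~Leung, Y.~T.~Liu, W.-M.~Suen, C.~Y.~Tam and K.~Young, Phys. Rev. Lett. \textbf{78}, 2894 (1997).
\bibitem{Barausse} E.~Barausse, V.~Cardoso and P.~Pani, Phys. Rev. D \textbf{89}, 104059 (2014).
\bibitem{Cardoso} V.~Cardoso, K.~Destounis, F.~Duque, R.~P.~Macedo and A.~Maselli, Phys. Rev. D \textbf{105}, L061501 (2022), arXiv:2109.00005.
\bibitem{Konoplya} R.~A.~Konoplya, Phys. Lett. B \textbf{823}, 136734 (2021), arXiv:2109.01640.
\bibitem{Spieksma} T.~F.~M.~Spieksma, V.~Cardoso, G.~Carullo, M.~Della Rocca and F.~Duque, arXiv:2409.05950.
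\bibitem{Pezzella} L.~Pezzella, K.~Destounis, A.~Maselli and V.~Cardoso, arXiv:2412.18651.
\bibitem{Chen} C.-Y.~Chen, H.~Hassanabadi and S.~Zare, arXiv:2609.27379.
\bibitem{Feng} X.-H.~Feng and G.-Y.~Zhang, arXiv:2509.04001.
\bibitem{Rainbow} K.~Destounis and L.~Pezzella, arXiv:2611.33295.
\bibitem{Toshmatov} B.~Toshmatov, O.~Rahimov and Z.~Stuchl\'ik, arXiv:2612.16367.
\bibitem{Hu} S.-Q.~Hu and F.~Piazza, arXiv:2609.01391.
\bibitem{Cheung} M.~H.-Y.~Cheung, K.~Destounis, R.~P.~Macedo, E.~Berti and V.~Cardoso, Phys. Rev. Lett. \textbf{128}, 111103 (2022).
\bibitem{Rosato} R.~F.~Rosato, K.~Destounis and P.~Pani, Phys. Rev. D \textbf{110}, L121501 (2024); N.~Oshita, K.~Takahashi and S.~Mukohyama, Phys. Rev. D \textbf{110}, 084070 (2024).
\bibitem{Wright} R.~M.~Corless and D.~J.~Jeffrey, \emph{The Wright $\omega$ function}, Lect. Notes Comput. Sci. \textbf{2385}, 76 (2002).
\bibitem{AC} J.~Aguilar and J.~M.~Combes, Commun. Math. Phys. \textbf{22}, 269 (1971).
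\bibitem{Bachelot} A.~Bachelot and A.~Motet-Bachelot, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{59}, 3 (1993).
\bibitem{Newton} R.~G.~Newton, \emph{Scattering Theory of Waves and Particles}, 2nd ed. (Springer, 1982), Ch.~12.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976), Ch.~VII.
\bibitem{Param} V.~Cardoso, M.~Kimura, A.~Maselli, E.~Berti, C.~F.~B.~Macedo and R.~McManus, Phys. Rev. D \textbf{99}, 104077 (2019), arXiv:1901.01265.
\bibitem{Sommerfeld} A.~Sommerfeld, Ann. Phys. (Leipzig) \textbf{403}, 257 (1931); K.~M.~Watson, Phys. Rev. \textbf{88}, 1163 (1952).
\end{thebibliography}

\end{document}
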